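# An energy proof of Zhang's Hörmander theorem for nonlocal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhang proved that a degenerate jump operator satisfying a uniform Hörmander condition has a fundamental solution which is smooth in the starting point, with polynomial short-time bounds. His proof uses Malliavin calculus with jumps and a Norris-type estimate for discontinuous semimartingales. We give a short deterministic proof. The bracket step is one energy identity for first derivatives of the solution. The Lévy measure need not have a density, and the exponent $\gamma$ in the bounds is explicit and independent of the dimension.

## 1. Introduction

### 1.1 The theorem

Functions are real-valued, and vector fields are identified with first-order operators. Throughout, $k\ge0$ is an integer, $1<p<\infty$, and $W^{\infty,p}=\bigcap_kW^{k,p}(\mathbb R^d)$.

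Let $0<\delta\le1$ and let $\nu$ be a measure on $\{z\in\mathbb R^d:0<|z|<\delta\}$. Put $X=b\cdot\nabla$ and
$$
Lu(x)=Xu(x)+\mathrm{p.v.}\!\int\big(u(x+\sigma(x,z))-u(x)\big)\,\nu(dz)+\mathscr Lu(x),
$$
where $\mathscr L$ is a linear operator bounded on every $W^{k,p}$. We make three assumptions.

**(A)** The maps $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\times\{|z|<\delta\}\to\mathbb R^d$ are in $C_b^\infty$. Moreover $\sigma(x,0)=0$, $|\nabla_x\sigma|\le\frac12$, and
$$
\int_{|z|>r}\sigma(x,z)\,\nu(dz)=0\qquad(r>0,\ x\in\mathbb R^d).\tag{1}
$$

**(N)** There are $\alpha\in(0,2)$ and $c,C>0$ such that
$$
c\,r^{2-\alpha}|\xi|^2\le\int_{|z|\le r}(\xi\cdot z)^2\,\nu(dz)\le C\,r^{2-\alpha}|\xi|^2\qquad(0<r\le1,\ \xi\in\mathbb R^d).
$$

**(UH)** Let $B_1(x)=\nabla_z\sigma(x,0)$ and $B_{j+1}=[X,B_j]$, the bracket being taken column by column. There are $j_0\ge1$ and $c_0>0$ such that
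$$
\sum_{j=1}^{j_0}|B_j(x)^{\mathsf T}\xi|^2\ge c_0|\xi|^2\qquad(x,\xi\in\mathbb R^d).
$$

Set
$$
\theta=\frac\alpha4\Big(\frac{2-\alpha}8\Big)^{j_0-1},\qquad\gamma=\frac3{2\theta}.
$$

**Theorem 1.** *Under (A), (N) and (UH), there is a Borel function $\rho_t(x,y)$ on $(0,1)\times\mathbb R^d\times\mathbb R^d$ with the following properties.*

*(i) For every $y$, it is smooth in $(t,x)$. For all $k$ and $p$,*
$$
\sup_x\|\nabla_x^k\rho_t(x,\cdot)\|_p\le C_{k,p}\,t^{-(k+d)\gamma}\qquad(0<t<1).
$$

*(ii) For $f\in L^p$, the function $T_tf(x)=\int\rho_t(x,y)f(y)\,dy$ belongs to $W^{\infty,p}$ and satisfies $\partial_tT_tf=LT_tf$ at every point of $(0,1)\times\mathbb R^d$. Also $T_tf\to f$ in $L^p$ as $t\downarrow0$.*

This contains Zhang's main theorem [1, Theorem 1.1]. His conditions on $b$, $\sigma$ and $\delta$ give (A), and (UH) is his bracket condition. In place of (N), he assumes that the Lévy measure $\nu$ has a smooth positive density $\kappa$ with
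$$
|\nabla^n\log\kappa(z)|\le C_n|z|^{-n}\quad(n\ge1,\ 0<|z|<\delta/2),
$$
and that $m(r)=\int_{|z|\le r}|z|^2\nu(dz)$ satisfies $r^{\alpha-2}m(r)\to c_1>0$ as $r\downarrow0$.

These assumptions imply (N). First, $m(r)\asymp r^{2-\alpha}$ on $(0,1]$, which gives the upper bound and settles $d=1$. For $d\ge2$, integrating $\nabla\log\kappa$ along great circles shows that $\kappa$ varies by at most a factor $e^{\pi C_1}$ on each sphere $|z|=s<\delta/2$. The integral in (N) is therefore at least $e^{-\pi C_1}m(r)|\xi|^2/d$ for $r\le\delta/2$. Larger $r$ follow by monotonicity.

### 1.2 Previous work

For the rotationally invariant stable measure and constant $B_1$, smoothness of the kernel was proved in [2]. The proof for variable coefficients in [1] uses:

- Bismut's Malliavin calculus with jumps, in the form developed in [3];
- a Komatsu–Takeuchi inequality for discontinuous semimartingales, proved in [2];
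- Laplace transform estimates for the Malliavin matrix;
- a time-reversed stochastic flow;
- a separate perturbation argument for $\mathscr L$.

The journal version of [1] also allows drifts of linear growth. Hao, Peng and Zhang [4] extend the method to Brownian terms and brackets between noise fields. The lent particle approach of Ren and H. Zhang, described and used in [5], also rests on a Malliavin matrix and Norris-type estimates. Analytic proofs exist for fractional kinetic equations; see Morimoto and Xu [6] and Hérau, Tonon and Tristani [7]. I know of no earlier proof of the general theorem that avoids Malliavin calculus.

### 1.3 What is new

The main contribution is the proof. It uses none of the five ingredients above, and no probability, pseudodifferential calculus or fractional Sobolev spaces. Beyond calculus and elementary functional analysis, it uses only the bounded perturbation theorem for semigroups, Bernstein's inequalities, the Riesz–Thorin theorem and Sobolev embedding.

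The statement is also stronger than that of [1, Theorem 1.1]. The exponent $\gamma$ is explicit and independent of $d$. Condition (N) allows singular measures, such as stable measures on the coordinate axes and suitable purely atomic measures.

The idea is to take a solution $u$ of size $\eta$ whose gradient has size $1$. Dissipation of the $L^2$ norm makes $Vu$ small, on time average, for every column $V$ of $B_1$. Differentiating $\langle Vu,[X,V]u\rangle$ in time shows that if $Vu$ is small, then so is $[X,V]u$. By (UH), the whole gradient is small. This is a gain of regularity, and interpolation does the rest.

Several ideas are borrowed. Induction over brackets, with a loss in the exponent at each step, is Kohn's [8]. Mixed terms of this kind are central to the methods of Hérau [9] and Villani [10]. Splitting the jumps at a small variable radius also occurs in [1]. The absorption argument ending Section 4 is a form of Coulhon's extrapolation [11].

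Sections 2–5 prove Theorem 1. Section 6 contains two extensions that are not needed for it.

## 2. A Taylor expansion and the semigroup

Let $J^ku=(\partial^\beta u)_{|\beta|\le k}$ and $\|u\|_{k,p}^p=\int|J^ku|^p\,dx$, with the Euclidean norm inside the integral. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. Put
$$
\sigma_z=\sigma(\cdot,z),\qquad D_zu=u\circ(\mathrm{id}+\sigma_z)-u,\qquad R_zu=D_zu-\sigma_z\cdot\nabla u .
$$

We use two kinds of $C^1$ functional on $W^{k,p}$:

- $F(u)=\|u\|_{k,p}^p$;
- $F(u)=\langle Vu,Yu\rangle$, where $V,Y$ are $C_b^\infty$ vector fields and $(k,p)=(1,2)$.

Set $F_2(u,v)=F(u+v)-F(u)-F'(u)[v]$. For the first kind, $F_2\ge0$ by convexity. Whenever $F$ is quadratic, $F_2(u,v)=F(v)$.

**Lemma 2.** *For $u\in W^{\infty,p}$ and $0<|z|<\delta$,*
$$
\|D_zu\|_{k,p}\le C\|u\|_{k,p},\qquad\|R_zu\|_{k,p}\le C|z|^2\|u\|_{k+2,p}.\tag{2}
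$$
*For either kind of functional,*
$$
|F'(u)[Xu]|\le C\|u\|_{k,p}^p,\qquad
\big|F'(u)[R_zu]+F_2(u,D_zu)\big|\le C|z|^2\|u\|_{k,p}^p.\tag{3}
$$

The point of (3) is that no derivatives are lost.

*Proof.* Let $\psi_s=\mathrm{id}+sa$, where either $a=\sigma_z/|z|$ and $0\le s\le|z|$, or $a=b/(1+2\|\nabla b\|_\infty)$ and $0\le s\le1$. In both cases $a$ is bounded in $C_b^\infty$ uniformly in $z$, and $s|\nabla a|\le\frac12$. So $\psi_s$ is a diffeomorphism, and all derivatives of positive order of $\psi_s^{\pm1}(x)$ in $(s,x)$ are uniformly bounded. In particular, composition with $\psi_s$ is uniformly bounded on $W^{k,p}$. Together with Taylor's formula
$$
u\circ\psi_s-u-s\,a\cdot\nabla u=\int_0^s(s-\tau)\,\big((\nabla^2u)\circ\psi_\tau\big)(a,a)\,d\tau,
$$
this gives (2). It also shows that $G(s)=F(u\circ\psi_s)$ has $G'(0)=F'(u)[a\cdot\nabla u]$.

Both kinds of functional have the form $F(u)=\int h(x,J^ku)\,dx$. Here $h(x,\xi)$ is homogeneous of degree $p$ in $\xi$ and smooth for $\xi\ne0$, with all derivatives bounded on $|\xi|=1$. By the chain rule,
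$$
J^k(u\circ\psi_s)(x)=M_s(x)\,(J^ku)(\psi_s(x)).
$$
The matrix $M_s(x)$ is uniformly bounded together with its derivatives in $(s,x)$. Its inverse is uniformly bounded too, by the chain rule for $\psi_s^{-1}$. Substituting $y=\psi_s(x)$ gives
$$
G(s)=\int H\big(s,y,J^ku(y)\big)\,dy,\qquad
H(s,y,\xi)=\frac{h(x,M_s(x)\xi)}{\det\nabla\psi_s(x)}\bigg|_{x=\psi_s^{-1}(y)}.
$$

For $|\xi|=1$, the vector $M_s(x)\xi$ stays in a fixed compact set not containing $0$. Hence $\partial_sH$ and $\partial_s^2H$ are bounded for $|\xi|=1$, and by homogeneity they are $O(|\xi|^p)$ for all $\xi$. Thus
$$
|G'(s)|+|G''(s)|\le C\|u\|_{k,p}^p .
$$
For the second choice of $a$, the bound on $G'(0)$ is the first inequality in (3). For the first choice,
$$
F'(u)[R_zu]+F_2(u,D_zu)=G(|z|)-G(0)-|z|G'(0),
$$
and the bound on $G''$ gives the second. ∎

For $\varepsilon\ge0$, define on $W^{\infty,p}$
$$
L^\varepsilon u=Xu+\int_{|z|>\varepsilon}R_zu\,\nu(dz)+\mathscr Lu .
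$$
When $\varepsilon>0$, (1) allows us to replace $R_z$ by $D_z$. By (2) and (N), the principal value defining $L$ therefore converges in every $W^{k,p}$, and $L=L^0$. Moreover
$$
\|Lu\|_{k,p}\le C\|u\|_{k+2,p},\qquad
\|(L^\varepsilon-L^{\varepsilon'})u\|_{k,p}\le C\varepsilon^{2-\alpha}\|u\|_{k+2,p}\quad(0\le\varepsilon'\le\varepsilon).\tag{4}
$$

**Lemma 3.** *There is a semigroup $(T_t)_{t\ge0}$, strongly continuous on every $W^{k,p}$, with*
$$
\|T_tf\|_{k,p}\le e^{C_{k,p}t}\|f\|_{k,p}.\tag{5}
$$
*For $f\in W^{\infty,p}$, the map $t\mapsto T_tf$ is smooth with values in $W^{\infty,p}$. It is the unique such solution of $\partial_tu=Lu$, $u(0)=f$.*

*Proof.* Take $F=\|\cdot\|_{k,p}^p$. By (3), the inequality $F_2\ge0$, and the boundedness of $\mathscr L$,
$$
F'(u)[L^\varepsilon u]\le CF(u)\qquad\text{uniformly in }\varepsilon\ge0.\tag{6}
$$

Composition with the flow of $b$ is a strongly continuous group $P_t$ on $W^{k,p}$, whose generator equals $X$ on $W^{k+1,p}$. For $\varepsilon>0$, the operator $L^\varepsilon-X$ is bounded on $W^{k,p}$, by (1) and (2). The sum of a generator and a bounded operator generates a strongly continuous semigroup, given by the Dyson series [12, §III.1]. We thus obtain semigroups $T_t^\varepsilon$, defined by the same series for all $k$ and $p$.

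For $f\in W^{\infty,p}$, the function $T_t^\varepsilon f$ solves $\partial_tu=L^\varepsilon u$ in every $W^{k,p}$. By (6) and Gronwall's lemma, it satisfies (5) uniformly in $\varepsilon$. By (4), for $0<\varepsilon'\le\varepsilon$,
$$
\|T_t^\varepsilon f-T_t^{\varepsilon'}f\|_{k,p}
=\Big\|\int_0^tT_{t-s}^\varepsilon(L^\varepsilon-L^{\varepsilon'})T_s^{\varepsilon'}f\,ds\Big\|_{k,p}
\le Cte^{Ct}\varepsilon^{2-\alpha}\|f\|_{k+2,p}.
$$
By density, $T_t^\varepsilon$ converges strongly on every $W^{k,p}$, locally uniformly in $t$. The limit $T_t$ is a strongly continuous semigroup satisfying (5).

For $f\in W^{\infty,p}$, (4) lets us pass to the limit and obtain $T_tf=f+\int_0^tLT_sf\,ds$. Smoothness in $t$ follows. Uniqueness follows from (6) with $\varepsilon=0$. ∎

## 3. The hypoelliptic estimate

**Proposition 4.** *Let $0<\eta\le1$, and let $f\in W^{\infty,2}$ satisfy $\|f\|_{n,2}\le\eta^{1-n}$ for $n=0,1,2$. Then*
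$$
\|T_tf\|_{1,2}\le Ct^{-3/2}\eta^\theta\qquad(0<t\le1).
$$

*Proof.* Constants below may depend on the vector fields involved, but not on $f$, $\eta$, $t$ or the radius $r$. Let $u(t)=T_tf$. By (5), for $0\le t\le1$,
$$
\|u\|\le C\eta,\qquad\|u\|_{1,2}\le C,\qquad\|u\|_{2,2}\le C\eta^{-1}.\tag{7}
$$
Let $\chi(t)=t^2(1-t)^2$, so that $|\chi'|\le2\sqrt\chi$ on $[0,1]$. Define
$$
(v,w)_\chi=\int_0^1\chi\,\langle v,w\rangle\,dt,\qquad N(V)=(Vu,Vu)_\chi^{1/2}.
$$
By (7), $N(V)\le C$ for each bounded vector field $V$.

**Step 1: every column $V$ of $B_1$ has $N(V)\le C\eta^{\alpha/4}$.**

Applying (3) to $F=\|\cdot\|^2$ gives
$$
\frac d{dt}\|u\|^2+\int\|D_zu\|^2\,\nu(dz)\le C\|u\|^2.
$$
Hence $\int_0^1\!\int\|D_zu\|^2\,\nu(dz)\,dt\le C\eta^2$. Since $|\sigma_z-B_1z|\le C|z|^2$, (2) and (7) give
$$
\|z\cdot B_1^{\mathsf T}\nabla u\|\le\|D_zu\|+C|z|^2\eta^{-1}.
$$
Square this, and integrate in $t$ and over $|z|\le r$. By (N),
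$$
\int_0^1\|B_1^{\mathsf T}\nabla u\|^2\,dt\le C\big(r^{\alpha-2}\eta^2+r^2\eta^{-2}\big).
$$
For $r=\eta^{1+\alpha/4}$, both terms in parentheses are at most $\eta^{\alpha/2}$.

**Step 2: the energy identity.**

For $C_b^\infty$ vector fields $V,Y$ and $0<r\le1$, put
$$
\Gamma_r(V,Y)=\int_{|z|\le r}(VD_zu,YD_zu)_\chi\,\nu(dz).
$$
The integral converges absolutely by (2) and (3), and $\Gamma_r$ is a nonnegative symmetric bilinear form. We claim that
$$
\big|([X,V]u,Yu)_\chi+\Gamma_r(V,Y)\big|\le Cr^{2-\alpha}+Cr^{-\alpha}\big(N(V)+\eta\big).\tag{8}
$$

Using (1), split the equation as
$$
\partial_tu=Xu+\int_{|z|\le r}R_zu\,\nu(dz)+g,\qquad g=\int_{|z|>r}D_zu\,\nu(dz)+\mathscr Lu.
$$
Summing (N) over dyadic shells gives $\nu(|z|>r)\le Cr^{-\alpha}$. So by (2) and (7),
$$
\|g\|\le Cr^{-\alpha}\eta,\qquad\|g\|_{1,2}\le Cr^{-\alpha}.
$$
We compute the three contributions to the time derivative of $F(u)=\langle Vu,Yu\rangle$.

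*The drift.* Commute $X$ with $V$ and $Y$, and integrate by parts:
$$
F'(u)[Xu]=-\langle[X,V]u,Yu\rangle-\langle Vu,[X,Y]u\rangle-\langle Vu,(\operatorname{div}b)Yu\rangle.\tag{9}
$$
The last two terms are $O(\|Vu\|)$.

*The small jumps.* By (3), (7) and (N),
$$
\int_{|z|\le r}F'(u)[R_zu]\,\nu(dz)=-\int_{|z|\le r}\langle VD_zu,YD_zu\rangle\,\nu(dz)+O(r^{2-\alpha}).
$$

*The large jumps and $\mathscr L$.* We have $F'(u)[g]=\langle Vg,Yu\rangle+\langle Vu,Yg\rangle$. The first term does not contain the factor $Vu$, but the two derivatives can be exchanged:
$$
\langle Vg,Yu\rangle=\langle Yg,Vu\rangle+\langle g,(V^*Y-Y^*V)u\rangle.\tag{10}
$$
Since $V^*=-V-\operatorname{div}V$, the operator
$$
V^*Y-Y^*V=[Y,V]+(\operatorname{div}Y)V-(\operatorname{div}V)Y
$$
has order one. Therefore
$$
|F'(u)[g]|\le C\|g\|_{1,2}\|Vu\|+C\|g\|\,\|u\|_{1,2}\le Cr^{-\alpha}(\|Vu\|+\eta).
$$

Adding the three contributions gives
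$$
\frac d{dt}\langle Vu,Yu\rangle+\langle[X,V]u,Yu\rangle+\int_{|z|\le r}\langle VD_zu,YD_zu\rangle\,\nu(dz)
=O\big(r^{2-\alpha}+r^{-\alpha}(\|Vu\|+\eta)\big).
$$
Multiply by $\chi$ and integrate over $[0,1]$, integrating the first term by parts. Since
$$
\int_0^1\big(|\chi'\langle Vu,Yu\rangle|+\chi\|Vu\|\big)\,dt\le C\int_0^1\sqrt\chi\,\|Vu\|\,dt\le CN(V),
$$
we obtain (8).

**Step 3: if $N(V)\le C\eta^\omega$ with $0<\omega\le1$, then $N([X,V])\le C\eta^{\omega(2-\alpha)/8}$.**

Put $Y=[X,V]$ and $r=\eta^{\omega/2}$, so that $N(V)+\eta\le Cr^2$. Apply (8) to the pair $(V,V)$ with radius $r$, and to $(Y,Y)$ with radius $1$. This gives
$$
\Gamma_r(V,V)\le N(Y)N(V)+Cr^{2-\alpha}\le Cr^{2-\alpha},\qquad
\Gamma_r(Y,Y)\le\Gamma_1(Y,Y)\le C.
$$
Now apply (8) to $(V,Y)$ and use the Cauchy–Schwarz inequality for $\Gamma_r$:
$$
N(Y)^2\le\Gamma_r(V,V)^{1/2}\,\Gamma_r(Y,Y)^{1/2}+Cr^{2-\alpha}\le Cr^{(2-\alpha)/2}.
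$$
This proves the assertion.

**Step 4: conclusion.**

By Steps 1 and 3, every column $V$ of $B_1,\dots,B_{j_0}$ has $N(V)\le C\eta^\theta$. By (UH) and (7),
$$
\int_0^1\chi(s)\|u(s)\|_{1,2}^2\,ds\le C\eta^{2\theta}.
$$
By (5), $\|u(t)\|_{1,2}\le C\|u(s)\|_{1,2}$ for $s\le t\le1$. Since $\int_0^t\chi\ge ct^3$, we get $t^3\|u(t)\|_{1,2}^2\le C\eta^{2\theta}$. ∎

## 4. Smoothing in all Sobolev spaces

**Proposition 5.** *For all $k$, $p$ and $f\in L^p$,*
$$
\|T_tf\|_{k,p}\le Ct^{-k\gamma}\|f\|_p\qquad(0<t\le1).
$$

*Proof.* By (5), we may assume $k\ge1$. Choose a real even Schwartz function $\phi$ whose Fourier transform is $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$. For $\lambda\ge1$, let $S_\lambda$ be convolution with $\lambda^d\phi(\lambda\,\cdot)$, and put $\Delta_\lambda=S_{2\lambda}-S_\lambda$. Then $\Delta_\lambda=S_{4\lambda}\Delta_\lambda$. Bernstein's inequalities [13, §2.1] state that
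$$
\|S_\lambda f\|_{k,p}\le C\lambda^k\|f\|_p,\qquad\|\Delta_\lambda f\|_p\le C\lambda^{-k}\|f\|_{k,p}.\tag{11}
$$
With (5), the first of these gives, for all integers $n\ge0$ and $1<q<\infty$,
$$
\|T_tS_\lambda f\|_{n,q}\le C\lambda^n\|f\|_q.\tag{12}
$$

For $0\ne f\in L^2$, apply Proposition 4 with $\eta=1/\lambda$ to $S_\lambda f/(C\lambda\|f\|)$. As $\gamma\theta=3/2$, we obtain
$$
\|T_tS_\lambda f\|_{1,2}\le C\lambda(\lambda t^\gamma)^{-\theta}\|f\|.
$$
Plancherel's theorem and Cauchy–Schwarz give $\|v\|_{k,2}^2\le C\|v\|_{1,2}\|v\|_{2k-1,2}$. Hence, by (12),
$$
\|T_tS_\lambda f\|_{k,2}\le C\lambda^k(\lambda t^\gamma)^{-\theta/2}\|f\|.
$$
If $p\ne2$, choose $q\in(1,\infty)$ with $p$ strictly between $2$ and $q$. Apply the Riesz–Thorin theorem to $\partial^\beta T_tS_\lambda$, $|\beta|\le k$, using the last estimate and (12). In all cases there is $\mu=\mu(p)>0$ such that
$$
\|T_tS_\lambda f\|_{k,p}\le C\lambda^k(\lambda t^\gamma)^{-\mu}\|f\|_p.\tag{13}
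$$

Now let $f\in W^{k,p}$ and $\lambda=Mt^{-\gamma}$, with $M\ge1$. In $W^{k,p}$ we have
$$
f=S_\lambda f+\sum_{n\ge0}S_{2^{n+2}\lambda}\Delta_{2^n\lambda}f.
$$
By (13) and (11), the image under $T_t$ of the $n$th summand has $W^{k,p}$ norm at most $C(2^nM)^{-\mu}\|f\|_{k,p}$. Thus
$$
\|T_tf\|_{k,p}\le CM^kt^{-k\gamma}\|f\|_p+CM^{-\mu}\|f\|_{k,p}.\tag{14}
$$

The number $\Phi=\sup_{0<t\le1}t^{k\gamma}\|T_tf\|_{k,p}$ is finite by (5). Applying (14) at time $t/2$ to $T_{t/2}f$ gives
$$
\Phi\le C'M^k\|f\|_p+C'M^{-\mu}\Phi,
$$
with $C'$ independent of $M$ and $f$. Choose $M$ so that $C'M^{-\mu}\le\frac12$. Then $\Phi\le C\|f\|_p$. The estimate extends to $f\in L^p$ by density. ∎

## 5. The kernel: proof of Theorem 1

Let $\Omega=(0,1)\times\mathbb R^d$ and $f\in L^p$. By Proposition 5, $T_sf\in W^{\infty,p}$ for $0<s\le1$. Apply Lemma 3 to $T_sf$ and use the embedding $W^{d,p}\subset C_b$. This shows that $T_tf(x)$ is smooth on $\Omega$ and solves $\partial_tT_tf=LT_tf$ at every point. By (4) and Proposition 5,
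$$
|\partial_t^j\partial_x^\beta T_tf(x)|\le C\|L^jT_tf\|_{|\beta|+d,p}\le Ct^{-(2j+|\beta|+d)\gamma}\|f\|_p.\tag{15}
$$
Also $T_tf\to f$ in $L^p$, by Lemma 3. It remains to represent $T_t$ by a kernel satisfying (i).

Let $(e_n)$ be an orthonormal basis of $L^2(\mathbb R^d)$ consisting of Borel functions, and put
$$
\rho_t^\ell(x,y)=\sum_{n\le\ell}T_te_n(x)\,e_n(y).
$$
By (15) with $p=2$ and Parseval's identity, each sum $\sum_n|\partial_t^j\partial_x^\beta T_te_n(x)|^2$ is locally bounded on $\Omega$. By orthogonality, $(\rho^\ell)$ is therefore Cauchy in $L^2(\mathbb R_y^d;W^{k,2}(Q))$ for every $k$ and every box $Q\Subset\Omega$.

Cover $\Omega$ by countably many open boxes of this kind. A diagonal argument and Sobolev embedding give a subsequence that converges in $C^\infty(\Omega)$ for all $y$ outside a Borel null set. Let $\rho$ be its limit, and set $\rho=0$ for the exceptional $y$. Then $\rho$ is Borel, and it is smooth in $(t,x)$ for every $y$.

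Fix $(t,x)$ and $\beta$. The functions $\partial_x^\beta\rho_t^\ell(x,\cdot)$ converge in $L^2$ to the Riesz representative of $f\mapsto\partial^\beta T_tf(x)$. Along the subsequence, they converge almost everywhere to $\partial_x^\beta\rho_t(x,\cdot)$. Hence
$$
\partial^\beta T_tf(x)=\int\partial_x^\beta\rho_t(x,y)f(y)\,dy\qquad(f\in L^2).\tag{16}
$$
Let $p'=p/(p-1)$. Take the supremum over $f\in L^2\cap L^{p'}$ with $\|f\|_{p'}\le1$, and use (15) with exponent $p'$. This gives
$$
\|\partial_x^\beta\rho_t(x,\cdot)\|_p\le Ct^{-(|\beta|+d)\gamma},
$$
which proves (i). By this bound and (15), both sides of (16) are continuous in $f$ for every $L^p$ norm. So (16) holds for all $f\in L^p$, which proves (ii). ∎

## 6. Two extensions

### 6.1 Drifts of linear growth

*Replace $b\in C_b^\infty$ by the assumption that $\nabla b$ and all the $B_j$ are in $C_b^\infty$. Then Theorem 1 still holds, with "smooth in $(t,x)$" replaced by "smooth in $x$".*

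*Proof.* The operator $X$ need not act on $W^{\infty,p}$, so we work with its group $P_t$. By Gronwall's lemma, the Jacobian matrix of the flow of $b$ is $I+O(t)$ in every $C_b^k$ for $|t|\le1$. Thus $P_t$ is strongly continuous on $W^{k,p}$, with norm at most $1+C|t|$ for $|t|\le1$.

For continuous $u,g:[0,\infty)\to W^{\infty,p}$, interpret $\partial_tu=Xu+g$ as
$$
u(t)=P_tu(0)+\int_0^tP_{t-s}g(s)\,ds.
$$
The Dyson series in Lemma 3 solves the equation in this form, and this form passes to the limit $\varepsilon\to0$. It implies
$$
u(t+\tau)=P_\tau u(t)+\tau g(t)+o(\tau)\quad\text{in every }W^{k,p}.
$$
Hence the equation holds pointwise. Also, in each computation of $\frac d{dt}F(u)$, the term $F'(u)[Xu]$ is replaced by the derivative of $F(P_\tau u)$ at $\tau=0$.

For $F=\|\cdot\|_{k,p}^p$, the upper right derivative is at most $CF(u)$. This suffices for (5), for the convergence of $T_t^\varepsilon$, and for Step 1.

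In Step 2 we need only fields $V,Y$ that are columns of the $B_j$. For these, the right side of (9) is continuous on $W^{1,2}$. It equals the derivative of $F(P_\tau u)$ at $0$, because the identity integrated in $\tau$ holds for $u\in C_c^\infty$ and extends by density. Propositions 4 and 5 follow as before.

Finally, (15) holds for $j=0$, and for $j=1$ it holds locally uniformly in $x$. In Section 5, replace the $W^{k,2}(Q)$ norm by the Hilbert norm involving $\partial_t^j\partial_x^\beta$ with $j\le1$ and $|\beta|\le k$. These norms control all $x$-derivatives uniformly on $Q$. The subsequence therefore converges locally uniformly with all its $x$-derivatives, and the rest of the argument is unchanged. ∎

### 6.2 Brackets between jump fields

Assume (A) and (N), and let $A_1,\dots,A_d$ be the columns of $B_1$. Let $\mathcal V$ consist of the fields obtained from $A_1,\dots,A_d$ by at most $j_0-1$ successive brackets with $X,A_1,\dots,A_d$. This is the pure-jump bracket family of [4].

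*Theorem 1 holds, with another exponent $\gamma(\alpha,j_0)$, if (UH) is replaced by $\sum_{V\in\mathcal V}(V(x)\cdot\xi)^2\ge c_0|\xi|^2$.*

*Proof.* It suffices to add one implication to the proof of Proposition 4: if $N(V)\le C\eta^\omega$ with $0<\omega\le1$, then $N([V,A_i])\le C\eta^{\omega\alpha(2-\alpha)/8}$.

Put $Z_z=\sum_iz_i[V,A_i]$ and $\psi=\mathrm{id}+\sigma_z$. By the chain rule,
$$
VD_zu-D_zVu=\big(V+(V\cdot\nabla)\sigma_z-V\circ\psi\big)\cdot(\nabla u)\circ\psi .
$$
The first factor is $Z_z+O(|z|^2)$ uniformly. The second is $\nabla u+\nabla D_zu+O(|z|)$ in $L^2$. Therefore
$$
Z_zu=VD_zu-D_zVu+E,\qquad\|E\|\le C|z|^2+C|z|\,\|\nabla D_zu\|.
$$
Pair this with $Z_zu$, and apply (10) with $g=D_zu$ and $Y=Z_z$. This gives
$$
\|Z_zu\|^2\le C|z|(\|Vu\|+\eta)+\|E\|^2.
$$
Since also $N(Z_z)\le C|z|$, we obtain
$$
N(Z_z)^2\le C\min(|z|\eta^\omega,|z|^2)+C|z|^4+C|z|^2\int_0^1\chi\|\nabla D_zu\|^2\,dt.
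$$

Let $s=1-\alpha/2$. The minimum is at most $\eta^{\omega s}|z|^{2-s}$, and $|z|^{2-s}$ is $\nu$-integrable because $2-s>\alpha$. By (8), $\Gamma_1(\partial_i,\partial_i)\le C$. Integrating over $|z|\le r=\eta^{\omega s/2}$ and using (N), we get
$$
r^{2-\alpha}\sum_iN([V,A_i])^2\le Cr^2.
$$
Thus $N([V,A_i])\le Cr^{\alpha/2}=C\eta^{\omega\alpha(2-\alpha)/8}$. ∎
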